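\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\cal F}}
\newcommand{\LL}{{\bf L}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{A short proof of Goncharov's intertwining theorem\\
and of the pentagon relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix a real number $\hbar>0$, and put $q:=e^{\pi i\hbar}$, $q^\vee:=e^{\pi i/\hbar}$.
The quantum dilogarithm \cite{Ba}, \cite{F1} is defined for $|\im z|<\pi(1+\hbar)$ by
$$
\Phi(z):=\exp\Bigl(-\frac14\int_{\Omega}
\frac{e^{-ipz}}{{\rm sh}(\pi p)\,{\rm sh}(\pi\hbar p)}\frac{dp}{p}\Bigr),
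$$
where $\Omega$ is the real line, indented so as to pass above $0$.
Call a meromorphic function $f$ on $\C$ {\it tame} if in every horizontal strip of finite width
it obeys a bound $|f(z)|\le e^{c|\re z|}$ for $|\re z|\ge1$.
We need only the following standard facts, see \cite{FG}, Section 4, and \cite{FKV}, Section 6.

\begin{itemize}
\item $\Phi$ continues meromorphically to $\C$ and has no poles in the half plane
$\im z>-\pi(1+\hbar)$. Its zeros lie on the imaginary axis, and $\pi i(1+\hbar)$ is one of them.

\item It solves the two difference equations
\begin{equation}\label{diff}
\Phi(z+2\pi i\hbar)=(1+qe^z)\Phi(z),\qquad
\Phi(z+2\pi i)=(1+q^\vee e^{z/\hbar})\Phi(z).
\end{equation}

\item It has modulus $1$ on $\R$, and it is tame.\footnote{Here is a proof of tameness.
Let $|\im z|\le\pi\hbar$. The integral for $(\log\Phi)'(z)$ is bounded when $\re z\le0$.
For $\re z\ge0$ it becomes bounded once the indentation is moved below $0$, and this move costs a
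residue linear in $z$. Integrating vertically from $\R$ gives $\log|\Phi(z)|\le c(1+|\re z|)$.
The first equation (\ref{diff}) carries the bound, for $|\re z|\ge 1$, to any other strip.}
\end{itemize}

Consider two unitary operators in $L^2(\R)$:\footnote{The operator called $K$ in \cite{G} is
$2\pi\sqrt\hbar$ times ours. The factor plays no role in Theorem \ref{main}.}
$$
\F f(z):=\frac1{2\pi\sqrt\hbar}\int_\R f(x)\,e^{ixz/2\pi\hbar}\,dx,\qquad Kf:=\F(\Phi f).
$$

\begin{theorem}\label{pent}
The operator $K^5$ is a scalar of modulus $1$.
\end{theorem}

This is a form of the pentagon relation. Its formal power series version is due to Faddeev and
Kashaev \cite{FK}. For $\Phi$ it was proposed in \cite{F1}. Woronowicz \cite{Wo} proved it within
his theory of self-adjoint extensions of sums of $q$-commuting operators. The proofs in
\cite{FKV}, \cite{F2}, and the recent lens space version in \cite{CGS}, rest on the evaluation of
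an integral of Ramanujan type.

Chekhov and Fock \cite{CF} suggested deducing the relation from the periodicity of a quantum
recursion. Goncharov \cite{G} gave this idea a precise form. He introduced an algebra $\LL$ of
difference operators, with an automorphism $\gamma$ of order $5$, and its maximal domain
$S_\LL\subset L^2(\R)$. The main theorem of \cite{G} says that
$$
KS_\LL\subset S_\LL,\qquad K^{-1}AKs=\gamma(A)s\quad\mbox{for all }A\in\LL,\ s\in S_\LL.
$$
The argument there checks the identity on a space $W$ of Gaussian test functions, and extends it
by means of a theorem that $W$ is dense in $S_\LL$. The same route is taken for general cluster
varieties in \cite{FG}, Section 5. We know of no other.

\vskip 3mm
In this note we prove Goncharov's theorem, Theorem \ref{main} below, directly and for every
$\hbar>0$. There are two steps.

\begin{itemize}
\item For {\it every} $s\in S_\LL$ the product $\Phi s$ is holomorphic in the upper half plane
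(Proposition \ref{key}). So one can shift the contour for $s$ itself, and nothing has to be
approximated.

\item On the dual of $W$ all monomial difference operators are invertible. So one can clear
denominators, and only two of the five cluster variables, with their modular duals, have to be
checked. One check is trivial, and the other is the contour shift.
\end{itemize}

Theorem \ref{pent} then follows in a few lines. No integral involving $\Phi$ is evaluated, no
self-adjoint extensions are studied, and rational $\hbar$ needs no separate treatment.
Dropping the density theorem is in fact necessary: we show at the end that $W$ is {\it not} dense
in $S_\LL$.

The objects $\LL$, $W$, $W^*$, $S_\LL$ and the contour shift against Gaussians are taken from
\cite{G}. The passage from $\gamma^5={\rm Id}$ to Theorem \ref{pent} through a Schur lemma is the
plan of \cite{CF} and \cite{G}. Conjugation of a single difference operator by the quantum
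dilogarithm, with domains described by analytic continuation to a strip, goes back to \cite{Wo}.

\vskip 3mm
{\it The structure of the paper}. Section 2.1 recalls the algebra. Section 2.2 recalls the Schwartz
space and carries out the first step. Section 2.3 carries out the second, and Section 2.4 derives
the pentagon relation. Section 3, which these proofs do not use, deals with the density question.

\section{The operator $K$ and quantized ${\cal M}^{\rm cyc}_{0,5}$}

\subsection{The $\ast$-algebra $\LL$}

Let ${\rm T}_q$ be the $\C$-algebra with generators $X^{\pm1},Y^{\pm1}$ and relation $XY=q^2YX$.
Let $\ast$ be its antilinear antiautomorphism fixing $X$ and $Y$. The formulas
$$
\gamma(X)=Y^{-1},\qquad \gamma(Y)=B:=(1+qY)X
$$
define an automorphism of its skew field of fractions, since $\gamma$ is composed of the
automorphisms $(X,Y)\mapsto(Y^{-1},X)$ and $(X,Y)\mapsto(B,Y)$. It permutes cyclically the five
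$\ast$-invariant elements
$$
A_1=X^{-1},\quad A_2=Y,\quad A_3=B,\quad A_4=(1+qB)Y^{-1},\quad A_5=Y^{-1}(1+qX^{-1}).
$$
Only $\gamma(A_4)=A_5$ needs a computation: both $1+qA_4$ and $A_5B$ are equal to
$1+qX+qY^{-1}+Y^{-1}X$. In particular $\gamma^5={\rm Id}$.

Let ${\mathbb L}_q\subset{\rm T}_q$ be the unital subalgebra generated by $A_1,\dots,A_5$, and put
$$
\LL:={\mathbb L}_q\otimes{\mathbb L}_{q^\vee}\ \subset\ {\bf T}:={\rm T}_q\otimes{\rm T}_{q^\vee}.
$$
We write $X^\vee,Y^\vee,B^\vee$ for the elements of the second factor. The algebra $\LL$ is stable
under $\ast$, and $\gamma$ acts on it through both factors.

\vskip 3mm
{\bf Remark}. In \cite{G} the algebra ${\mathbb L}_q$ is presented by its canonical basis, which up
to powers of $q$ consists of the products $A_i^aA_{i+1}^b$, with $a,b\ge0$ and $i$ modulo $5$.
This is the same algebra. Indeed, the relations $A_{i+1}A_i=q^2A_iA_{i+1}$ and
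$A_{i\pm1}A_{i\mp1}=1+q^{\pm1}A_i$ hold for $i=2$, hence for all $i$. If a word in the $A_i$
contains two distinct letters that are not cyclic neighbors, a closest such pair can be brought
together and the word shortened. So the products $A_i^aA_{i+1}^b$ span ${\mathbb L}_q$.

\subsection{The Schwartz space $S_\LL$}

Let $W$ be the span of the functions $x^ke^{-ax^2+bx}$, with $k\ge0$ an integer, $a>0$, $b\in\C$.
The algebra ${\bf T}$ has a $\ast$-representation in $W$:
$$
Xw=w(x+2\pi i\hbar),\quad Yw=e^xw,\qquad X^\vee w=w(x+2\pi i),\quad Y^\vee w=e^{x/\hbar}w.
$$
Let $W^*$ be the space of all antilinear functionals $w\mapsto(v,w)$ on $W$. It is a
${\bf T}$-module by the rule $(Av,w):=(v,A^*w)$. {\it From now on all difference operators act in
$W^*$, where they are everywhere defined.} We record three elementary facts.

\begin{itemize}
\item[(a)] A function $f$ with $e^{-c|x|}f\in L^2(\R)$ for some $c$ gives an element of $W^*$, by
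$(f,w)=\int f\overline w\,dx$. This element determines the Fourier transform of $fe^{-x^2}$, and
hence determines $f$ almost everywhere. On such functions $Y$ and $Y^\vee$ act as multiplication by
$e^x$ and $e^{x/\hbar}$.

\item[(b)] If $f$ is tame and has no poles in the closed upper half plane, then
$Xf=f(x+2\pi i\hbar)$ and $X^\vee f=f(x+2\pi i)$. This is Cauchy's theorem: the contour in
$(f,Xw)$ or $(f,X^\vee w)$ can be moved up, since $w$ has Gaussian decay in horizontal strips.

\item[(c)] The operator $\F$ maps $W$ onto $W$, so it extends to $W^*$ by
$(\F v,w):=(v,\F^{-1}w)$. The usual relations hold on $W$, and therefore on $W^*$:
\begin{equation}\label{four}
X^{-1}\F=\F Y,\quad Y\F=\F X,\qquad (X^\vee)^{-1}\F=\F Y^\vee,\quad Y^\vee\F=\F X^\vee.
\end{equation}
\end{itemize}

\begin{definition}[\cite{G}]
$S_\LL:=\{s\in L^2(\R)\ |\ As\in L^2(\R)\mbox{ for all }A\in\LL\}$, with the topology defined by
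the seminorms $\|As\|_{L^2}$.
\end{definition}

By the Riesz theorem, the condition says that the functionals $w\mapsto(s,Aw)$, $A\in\LL$, are
$L^2$-continuous on $W$. Clearly $S_\LL$ is an $\LL$-module containing $W$.

\begin{proposition}\label{key}
For each $s\in S_\LL$ there is a unique meromorphic function $G_s$ on $\C$ equal to $\Phi s$ almost
everywhere on $\R$. It is tame, has no poles in the closed upper half plane, and satisfies
\begin{equation}\label{shift}
G_s(z+2\pi i\hbar)=G_{Bs}(z),\qquad G_s(z+2\pi i)=G_{B^\vee s}(z).
\end{equation}
\end{proposition}

{\bf Proof}. Below $m,n\ge0$ are integers, not both zero, and $h:=2\pi(m\hbar+n)$.

\vskip 2mm
{\it The lower half plane}. Let $f\in S_\LL$ and $u:=\F^{-1}f$. By (a) and (\ref{four}),
$e^{kx}u=\F^{-1}X^{-k}f$ is in $L^2(\R)$ for every integer $k\ge0$. By the Cauchy--Schwarz
inequality, $e^{tx}u\in L^1\cap L^2$ for every real $t>0$. So the integral
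$$
f^-(z):=\frac1{2\pi\sqrt\hbar}\int_\R u(x)\,e^{ixz/2\pi\hbar}\,dx
$$
is holomorphic for $\im z<0$, and is bounded in each strip $\alpha\le\im z\le\beta<0$.
Using (\ref{four}) again,
\begin{equation}\label{low}
f^-(x-ih)=\F\,Y^m(Y^\vee)^nu=X^{-m}(X^\vee)^{-n}f.
\end{equation}

{\it The whole plane}. Since $X^{-1}B=1+q^{-1}Y$ and $X^{-1}Y=q^{-2}YX^{-1}$, we have
$$
X^{-m}(X^\vee)^{-n}\,B^m(B^\vee)^n=
\prod_{k=1}^m\bigl(1+q^{1-2k}Y\bigr)\prod_{k=1}^n\bigl(1+(q^\vee)^{1-2k}Y^\vee\bigr).
$$
By (a) and (\ref{diff}), the right hand side multiplies $s$ by $\Phi(x)/\Phi(x-ih)$.
Apply (\ref{low}) to $f=s_{m,n}:=B^m(B^\vee)^ns\in S_\LL$. We find that the function
\begin{equation}\label{G}
\Phi(z-ih)\,s_{m,n}^-(z-ih),\qquad\mbox{meromorphic for }\im z<h,
\end{equation}
equals $\Phi s$ almost everywhere on $\R$. By the identity theorem the functions (\ref{G}) for
different $(m,n)$ agree on their common domains. They glue to a meromorphic function $G_s$ on $\C$,
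which is unique for the same reason. It is tame, because $\Phi$ is tame and $s^-_{m,n}$ is bounded
in strips. Comparing (\ref{G}) for $(s,m+1,n)$ and for $(Bs,m,n)$ gives the first equation
(\ref{shift}). Comparing it for $(s,m,n+1)$ and $(B^\vee s,m,n)$ gives the second.

\vskip 2mm
{\it Absence of poles}. Let $d:=2\pi\min(1,\hbar)$ be the smaller of the two steps, and let
$k\ge0$ be an integer. Since $d\le\pi(1+\hbar)$, the function $\Phi$ has no poles in $\im z>-d$.
So (\ref{G}) with $h=(k+1)d$ shows that $G_s$ has none in the strip $kd<\im z<(k+1)d$.
By (\ref{shift}), $G_s$ is square integrable on the line $\im z=kd$, so it has none on that line
either. These strips and lines cover the closed upper half plane. \hfill$\square$

\subsection{The main result}

\begin{theorem}[\cite{G}, Theorem 2.6]\label{main}
One has $KS_\LL\subset S_\LL$, and $K^{-1}AKs=\gamma(A)s$ for all $A\in\LL$ and $s\in S_\LL$.
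\end{theorem}

{\bf Proof}. Let ${\bf M}$ be the set of those $A\in\LL$ for which
\begin{equation}\label{int}
AKs=K\gamma(A)s\quad\mbox{in $W^*$, for all }s\in S_\LL.
\end{equation}
The right hand side lies in $L^2(\R)$. So both assertions follow once we know that ${\bf M}=\LL$.
Since $S_\LL$ is an $\LL$-module, ${\bf M}$ is a unital subalgebra: for $A,A'\in{\bf M}$ we have
$AA'Ks=AK\gamma(A')s=K\gamma(AA')s$.

\vskip 2mm
{\it Two generators and their duals}. By (\ref{four}) and (a),
$$
X^{-1}Ks=\F(e^x\Phi s)=KYs.
$$
By (\ref{four}), (b) and Proposition \ref{key},
$$
YKs=\F XG_s=\F G_{Bs}=KBs.
$$
Thus $X^{-1},Y\in{\bf M}$. The same two lines, written for $X^\vee,Y^\vee,B^\vee$, give
$(X^\vee)^{-1},Y^\vee\in{\bf M}$.

\vskip 2mm
{\it Clearing denominators}. Any $A\in\LL$ is a Laurent polynomial in the four elements $X^{-1}$,
$Y$, $(X^\vee)^{-1}$, $Y^\vee$, which commute up to scalars. Let $D$ be a high power of their
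product. Then $D$ and $DA$ are polynomials in them, so both belong to ${\bf M}$. Apply (\ref{int})
first to $DA$ and $s$, and then to $D$ and $\gamma(A)s\in S_\LL$:
$$
D\,AKs=K\gamma(D)\gamma(A)s=D\,K\gamma(A)s.
$$
The monomial $D$ is invertible in ${\bf T}$, and $W^*$ is a ${\bf T}$-module. Cancelling $D$, we
get $A\in{\bf M}$. \hfill$\square$

\subsection{Proof of Theorem \ref{pent}}

By Theorem \ref{main} and $\gamma^5={\rm Id}$, the unitary operator $K^5$ commutes with $\LL$ on
$S_\LL\supset W$. It remains to apply the following version of Schur's lemma.

\begin{lemma}\label{schur}
Let $U$ be a bounded operator in $L^2(\R)$ such that $UYw=YUw$ and $UX^{-1}w=X^{-1}Uw$ for all
$w\in W$. Then $U$ is a scalar.
\end{lemma}

{\bf Proof}. The space $(1+e^x)W$ is dense in $L^2(\R)$: if $f$ is orthogonal to it, then
$(1+e^x)f=0$ by (a). The first hypothesis says that $U$ commutes with the bounded self-adjoint
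operator $(1+e^x)^{-1}$ on this space, and hence everywhere. By the spectral theorem $U$ commutes
with multiplication by every bounded measurable function of $x$. So $U$ is itself multiplication by
a function $\varphi$.

By (\ref{four}) and the second hypothesis, the same reasoning applies to $\F^{-1}U\F$. So $U$ is
also a Fourier multiplier, and commutes with real translations. Therefore $\varphi$ is constant.
\hfill$\square$

\begin{corollary}\label{auto}
The operator $K$ is a topological automorphism of $S_\LL$. Up to a scalar, it is the only bounded
operator in $L^2(\R)$ satisfying (\ref{int}) for all $A\in\LL$.
\end{corollary}

{\bf Proof}. One has $\|AKs\|=\|\gamma(A)s\|$, and $K^{-1}$ is a multiple of $K^4$. If $K'$ also
satisfies (\ref{int}), then Lemma \ref{schur} applies to $K^{-1}K'$. \hfill$\square$

\section{The closure of $W$ in the Schwartz space}

Theorem 2.3 of \cite{G} asserts that $W$ is dense in $S_\LL$. The functions $G_s$ give an
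obstruction.

\begin{proposition}
For every $\hbar>0$, the closure of $W$ in $S_\LL$ is a proper subspace.
\end{proposition}

{\bf Proof}. Put $z_0:=\pi i(1+\hbar)$, and consider the linear functional $\ell(s):=G_s(z_0)$.
Write Cauchy's formula at $z_0$ for the function $G_s(z)e^{-(z-z_0)^2}$ in the strip
$0\le\im z\le2\pi(1+\hbar)$. By (\ref{shift}), the values of $G_s$ on the two boundary lines are
$\Phi s$ and $\Phi\cdot BB^\vee s$. So the Cauchy--Schwarz inequality gives
$$
|\ell(s)|\le c\,\bigl(\|s\|+\|BB^\vee s\|\bigr),
$$
and $\ell$ is continuous on $S_\LL$. For $w\in W$ we have $\ell(w)=\Phi(z_0)w(z_0)=0$.
On the other hand
$$
s_0:=e^{-x^2}/\Phi(x)=K^{-1}\F(e^{-x^2})
$$
lies in $S_\LL$ by Corollary \ref{auto}, and $\ell(s_0)=e^{-z_0^2}\ne0$. \hfill$\square$

\vskip 3mm
{\bf Remark}. The density argument in \cite{G} smooths by convolution, and assumes, in the proof of
Lemma 2.4 there, that real translations preserve $S_\LL$. They do not. For real $t\ne0$ the function
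$\Phi(z)s_0(z-t)$ has a pole at $z_0+t$, so $s_0(x-t)\notin S_\LL$ by Proposition \ref{key}.
As Section 2 shows, the main theorem of \cite{G} is nevertheless true as stated.

\end{document}
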